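# Stability, Pauli blocking, and the reheat temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the inflaton decays into the sterile neutrinos responsible for leptogenesis, survival of the Higgs vacuum during preheating limits the reheat temperature $T_R$. The known limit depends on the neutrino Yukawa coupling and disappears as that coupling becomes small. From the same stability condition we derive a limit that is uniform in the Yukawa coupling: $T_R<0.1\,m_\phi$, falling to $0.07\,m_\phi$ when the sterile neutrino mass $M_1$ is far below the inflaton mass $m_\phi$. For $m_\phi=1.6\times10^{13}$ GeV, this improves the known limit by a factor of 10 at $M_1=10^{11}$ GeV and 30 at $M_1=10^{10}$ GeV. A second inequality confines the thermal regime of the minimal model to $T_R$ of at most a few times $M_1$.

## 1 Introduction

In leptogenesis, the baryon asymmetry originates in the decays of heavy sterile neutrinos [1, 2]. These particles are usually far too heavy for the laboratory, so cosmological consistency conditions are among the few ways to constrain them.

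One such condition comes from the metastability of the electroweak vacuum. An inflaton that couples to sterile neutrinos also couples to the Higgs field at one loop [3], and can then drive the Higgs over its potential barrier during preheating [4, 5]. Croon, Fernandez, McKeen and White [6] applied this to minimal leptogenesis. For $m_\phi=1.6\times10^{13}$ GeV and $(Y^\dagger Y)_{11}=10^{-4}M_1/(10^{11}\,{\rm GeV})$, they found

$$
T_R\lesssim1.1\times10^{13}\ {\rm GeV}\left(\frac{10^{11}\ {\rm GeV}}{M_1}\right)^{1/2}\left(1-\frac{4M_1^2}{m_\phi^2}\right)^{3/4}.\tag{1.1}
$$

This limit scales as $(Y^\dagger Y)_{11}^{-1/2}$, and it infers $T_R$ from the vacuum width of the inflaton.

The Standard Model (SM) plasma can be much colder than that width suggests, because the energy must first pass through the neutrinos. The temperature then has a plateau [7, 8], and the neutrinos can fill a Fermi sphere that blocks further decays [9]. For slowly decaying neutrinos of width $\Gamma_N$, Ref. [9] gives a peak temperature $T^4\propto M_P\Gamma_NM_1m_\phi$. This is an estimate for one regime: it omits scattering on the plasma and grows without limit with the Yukawa coupling. It also treats the decay line as infinitely narrow, so it cannot tell when neutrino decays lift the blocking. Neutrino decay during preheating is studied in Ref. [10], and reheating through the loop-induced Higgs coupling of a quartic inflaton in Ref. [11].

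Here we show that stability places a ceiling on $T_R$ that no perturbative Yukawa coupling can evade. Energy reaches the plasma through the same product of couplings that generates the Higgs–inflaton interaction, so stability limits the energy flow directly. That product also controls how far neutrino decays can lift Pauli blocking. We combine these two facts into one inequality, Eq. (4.4), which covers slow and fast neutrino decays and any degree of blocking.

Section 2 sets out the model and our inputs. Section 3 bounds the production of sterile neutrinos. Section 4 derives the limits on $T_R$ and applies them to leptogenesis, and Section 5 discusses their scope.

## 2 Reheating through sterile neutrinos

### 2.1 Model

We take the model of Ref. [6], allowing any number of sterile neutrinos:

$$
-\mathcal L\supset\frac12m_\phi^2\phi^2+\frac g2\phi^2|\mathcal H|^2+\sigma\phi|\mathcal H|^2+\Big[\frac12(M_i+\lambda_i\phi)\bar N_i^cN_i+Y_{\alpha i}\bar L_\alpha\tilde{\mathcal H}N_i+{\rm h.c.}\Big].\tag{2.1}
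$$

Here $\mathcal H$ is the Higgs doublet. We write $H$ for the Hubble rate and $M_P=2.435\times10^{18}$ GeV for the reduced Planck mass, and define

$$
Y_i^2=(Y^\dagger Y)_{ii},\qquad \beta_i=\left(1-4M_i^2/m_\phi^2\right)^{1/2}.
$$

The inflaton is a homogeneous condensate, $\phi=\Phi\cos m_\phi t$, with initial amplitude $\Phi\simeq M_P$. As in Ref. [6], we assume that a symmetry protects its potential. Numerical values refer to $m_\phi=1.6\times10^{13}$ GeV.

Running down from $M_{\rm Pl}=1.2\times10^{19}$ GeV generates the portal coupling [3, 6]

$$
\delta g=\frac{1}{2\pi^2}\sum_i\lambda_i^2Y_i^2\,\log\frac{M_{\rm Pl}}{m_\phi}.\tag{2.2}
$$

We use the stability limits of Ref. [6], which are close to the lattice results of Ref. [5]:

$$
g<g_{\max}\simeq2\times10^{-8},\qquad|\sigma|<5\times10^8\ {\rm GeV}.\tag{2.3}
$$

Both scale as $m_\phi^2$. We also adopt the naturalness condition of Ref. [6], $\delta g\lesssim g_{\max}$, and its value of 14 for the logarithm. Stability then bounds one dimensionless number,

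$$
S\equiv\sum_iS_i\lesssim650,\qquad S_i\equiv\frac{\lambda_i^2Y_i^2M_P^2}{m_\phi^2}.\tag{2.4}
$$

We consider $Y_i\le1$ and $\lambda_i\le0.1$. In the two-neutrino model with $M_1\ge10^{10}$ GeV, oscillation data give $Y_1^2\ge2.8\times10^{-6}$, so $\lambda_1\le0.1$ already follows from (2.4).

In the normalization (2.1), the inflaton width is $\lambda_i^2\beta_i^3m_\phi/16\pi$. This is half the value that Ref. [6] combines with (2.2), and it would lower (1.1) by $\sqrt2$. Our comparisons use the published number.

### 2.2 Energy transfer to the plasma

We assume that the SM plasma thermalizes quickly, so that $\rho_R=bT^4$ with $b=\pi^2g_*/30=35.1$. We define $T_R$ as its temperature when it first holds half of the total energy density $\rho$.

A sterile neutrino mode of energy $E$ and momentum $p$ relaxes towards equilibrium at the rate

$$
\gamma_i=\frac{W_i}{E},\qquad W_i=\frac{Y_i^2}{8\pi}\left[(M_i+\lambda_i\phi)^2+c_TT^2\right].\tag{2.5}
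$$

The first term is the time-dilated decay rate, and the second describes absorption by the plasma.

We fix $c_T$ from the leading-order calculation of Ref. [12]. For $T\gg M_i$, Eq. (2.5) gives a thermal production rate per volume of $c_TY_i^2T^4/96\pi$. In units of $Y_i^2T^4$, the $2\to2$ rate in Eq. (29) of Ref. [12] is $8.3\times10^{-4}$ for the high-scale couplings $3g_2^2+g_Y^2=1.1$ and $y_t=0.5$. The $1\leftrightarrow2$ rate in its Table 2 is $6.2\times10^{-4}$ at $T=4\times10^5$ GeV and decreases with $T$. Together these give $c_T\lesssim0.44$.

Equation (2.5) is an interpolation that neglects the mild momentum dependence of $c_T$ over the relevant range, $p\lesssim7T$. We take $c_T=1/2$ and will also quote the effect of doubling it.

The kinetic equation for the neutrinos is linear. Their distribution is therefore the sum of a thermally produced part and a part supplied by the inflaton. We count the first with the plasma, where it changes $g_*$ by less than 2% per species. If $n_i$ is the number density of the second, then

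$$
\dot\rho_R+4H\rho_R=Q,\qquad Q=\sum_iW_in_i+\Gamma_h\rho_\phi.\tag{2.6}
$$

The direct width into Higgs bosons obeys $\Gamma_h=\sigma^2/8\pi m_\phi\lesssim620$ GeV by (2.3). Resonant Higgs production transfers little energy when (2.3) holds [6], and we omit it.

The fraction $x=\rho_R/\rho$ evolves as

$$
x'+(1-3w)\,x=\frac{Q}{H\rho}.\tag{2.7}
$$

A prime denotes $d/d\log a$, where $a$ is the scale factor. The total equation of state $w$, averaged over oscillations, lies between $0$ and $1/3$.

## 3 Sterile neutrino production during (p)reheating

In this section we consider one species and drop its index.

### 3.1 Broad resonance

We first estimate the effect of the early stage with $\lambda\Phi\gtrsim m_\phi$. The neutrinos are heavy for most of each oscillation, so their decays could in principle heat the plasma by instant preheating [13]. Stability prevents this.

Each zero of $M+\lambda\phi$ excites a mode with probability $\exp(-\pi p^2/|\lambda\dot\phi|)$ [14]. Only momenta $p\lesssim(\lambda m_\phi\Phi)^{1/2}$ are populated, so $n\lesssim(\lambda m_\phi\Phi)^{3/2}/3\pi^2$.

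Since $\langle\phi^2\rangle=\rho_\phi/m_\phi^2$, the field-dependent part of $W$ adds $(\rho_\phi/\rho)\,Sn/(8\pi M_P^2H)$ to the right-hand side of (2.7). On the left-hand side, $1-3w\ge\rho_\phi/\rho$. This source therefore cannot raise $x$ above

$$
x_0=\max_t\frac{Sn}{8\pi M_P^2H}\lesssim2\lambda^{3/2}\sqrt{\frac{m_\phi}{M_P}}\lesssim2\times10^{-4}.\tag{3.1}
$$

It remains small later. Writing $n=p_F^3/3\pi^2$, we then have $p_F\lesssim m_\phi/2$ and $\rho\ge p_F^4/4\pi^2$, which bound the same ratio by $5m_\phi/M_P$.

When the broad resonance ends, the surviving neutrinos have an energy density of at most about $m_\phi^4/4\pi^2$. This is a fraction $\mathcal O(\lambda^2)$ of the total.

The plasma may be hot during this stage, but its share of the energy is negligible. The corrections to our limits are of relative order $\lambda^2$ and $\sqrt{x_0}$, about a percent. From now on we neglect them, and with them the $\phi$ dependence of $W$.

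### 3.2 Narrow resonance and the persistence of Pauli blocking

For $\lambda\Phi\ll m_\phi$, pairs are created in a thin shell around $p_*=\beta m_\phi/2$. For each helicity, the modes $\pm\mathbf p$ form a two-level system with Hamiltonian $p\,\tau_3+(M+\lambda\phi)\tau_1$, where the $\tau_j$ are Pauli matrices. In the mass basis and the rotating-wave approximation, its Bloch vector obeys

$$
\dot{\mathbf s}=\mathbf B\times\mathbf s-\gamma(\mathbf s-\mathbf s_{\rm eq}),\qquad\mathbf B=(\Omega,0,\Delta),\tag{3.2}
$$

with $\Omega=\lambda\Phi\beta$ and $\Delta=2E-m_\phi$. The occupation number is $(1+s_z)/2$, and $\mathbf s_{\rm eq}=-(1-2f_{\rm eq})\hat{\mathbf z}$ for the Fermi–Dirac distribution $f_{\rm eq}$. Each fermion amplitude is damped at the rate $\gamma/2$, so the occupation number and the pair amplitude both relax at the rate $\gamma$.

Redshift carries each mode through the resonance at the speed $v=|\dot\Delta|=Hm_\phi\beta^2$. Except very close to threshold, the crossing takes much less than a Hubble time. We can then hold $\Omega$, $\gamma$ and $v$ fixed while it lasts.

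The number of particles that the inflaton supplies to a mode is $P=\frac12\int dt\,(\mathbf B\times\mathbf s)_z$. It can exceed one, because a mode can be emptied and refilled. Let $a^3\nu$ be the comoving density of all neutrinos supplied so far, including those already absorbed by the plasma. Counting the modes that cross the shell gives

$$
\dot\nu+3H\nu=\frac{Hp_*^3}{\pi^2}\,P.\tag{3.3}
$$

To bound $P$ we use the collision picture of line broadening [15]. Equation (3.2) is exactly the average of an undamped precession that is reset to $\mathbf s_{\rm eq}$ at random times, with rate $\gamma$. An interval between resets contributes $(1-2f_{\rm eq})\mathcal P\le\mathcal P$ to $P$, where $\mathcal P$ is the probability of exciting an empty mode during that interval.

The first bound is a sum rule, an elementary relative of the Zakharov–Shabat trace identity [16]. Label the modes by $\Delta_0$, with $\Delta=\Delta_0-vt$, and set the energy of the empty state to zero. Let $\alpha$ be the amplitude to remain empty over an interval of length $\ell$.

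Each term of the Dyson series depends on $\Delta_0$ only through $e^{-i\Delta_0\tau}$, where $\tau$ is the total time spent in the excited state. Thus

$$
1-\alpha=\int_0^\ell d\tau\,F(\tau)\,e^{-i\Delta_0\tau}
$$

for some continuous function $F$. The term with $j$ excursions to the excited state contributes $\mathcal O(\tau^{j-1})$ to $F$. Only $j=1$ survives at $\tau=0$, so $F(0)=\Omega^2\ell/4$ exactly. Since $\mathcal P=1-|\alpha|^2\le2\,{\rm Re}(1-\alpha)$, Fourier inversion gives

$$
\int d\Delta_0\,\mathcal P\le2\pi F(0)=\frac\pi2\Omega^2\ell.\tag{3.4}
$$

Summing over intervals, the production per unit time integrated over $\Delta_0$ is at most $\pi\Omega^2/2$. This quantity equals $vP$. Equation (3.3) then gives

$$
\dot\nu+3H\nu\le\frac{\lambda^2\beta^3}{8\pi}\rho_\phi,
$$

so the vacuum decay rate is an upper limit for any damping.

We can integrate this without solving for the expansion history. The Friedmann equations imply

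$$
\frac{d}{dt}(a^3H)=\frac{a^3\rho\,(1-w)}{2M_P^2}\ge\frac{a^3\rho_\phi}{2M_P^2},
$$

and hence

$$
\nu\le\frac{\lambda^2\beta^3M_P^2H}{4\pi}.\tag{3.5}
$$

The second bound limits refilling. The one interval that contains $\Delta=0$ contributes at most 1 to $P$. On every other interval, the tilt $\theta=\arctan(\Omega/|\Delta|)$ of the precession axis is monotonic, running from $\theta_1$ to $\theta_2$.

The Bloch vector starts along $-\hat{\mathbf z}$, at an angle $\theta_1$ from the axis. Precession preserves this angle, so it changes only through the motion of the axis, by at most $|\theta_2-\theta_1|$. The final angle from $-\hat{\mathbf z}$ is therefore at most

$$
\theta_1+|\theta_2-\theta_1|+\theta_2=2\max(\theta_1,\theta_2).
$$

It follows that

$$
\mathcal P\le\sin^2\max(\theta_1,\theta_2)=\frac{\Omega^2}{\Omega^2+\Delta^2},\tag{3.6}
$$

with $\Delta$ evaluated at the end of the interval nearer to the crossing. Every reset is the nearer end of exactly one such interval. Averaging over the resets gives

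$$
P\le1+\gamma\int_{-\infty}^{\infty}\frac{\Omega^2\,dt}{\Omega^2+v^2t^2}=1+\frac{\pi\gamma\Omega}{v}.\tag{3.7}
$$

Decay within a Hubble time is thus not enough to lift the blocking. The neutrino must disappear while its mode is still resonant.

Stability limits how often this happens. Using $\gamma=2W/m_\phi$ and $\Phi/H\le\sqrt6M_P/m_\phi$, we find $\pi\gamma\Omega/v\le\mathcal R$, where

$$
\mathcal R=\frac{\sqrt{6S}}{4}\,\frac Y\beta\,\frac{M^2+c_TT^2}{m_\phi^2}\le\frac{16\,Y}{\beta}\,\frac{M^2+c_TT^2}{m_\phi^2}.\tag{3.8}
$$

Equation (3.3) now gives

$$
\nu\le\frac{m_\phi^3\beta^3}{24\pi^2}(1+\mathcal R),\tag{3.9}
$$

with $\mathcal R$ evaluated at the highest temperature reached so far. For $\mathcal R=0$, the right-hand side is the saturation density of Ref. [9].

## 4 Stability constraints on the reheat temperature and leptogenesis

We now combine (3.5) and (3.9). Fix a trial temperature $T_*$, and suppose that $T\le T_*$ up to some time. For each species with $M_i<m_\phi/2$, define

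$$
\rho_{S,i}=\frac{S_i\beta_i^3m_\phi^2\,(M_i^2+c_TT_*^2)}{128\pi^2},\qquad\rho_{F,i}=\frac{m_\phi^4\beta_i^3}{48\pi^2}\big[1+\mathcal R_i(T_*)\big].\tag{4.1}
$$

Let $\rho_{R,i}$ be the part of the plasma energy density delivered by $N_i$. Each absorbed neutrino delivered an energy of at most $m_\phi/2$, and radiation energy dilutes faster than particle number. Therefore $\rho_{R,i}\le\frac12m_\phi(\nu_i-n_i)$, or

$$
n_i\le\nu_i\left(1-\frac{2\rho_{R,i}}{m_\phi\nu_i}\right)\le\frac{\lambda_i^2\beta_i^3M_P^2H}{4\pi}\left(1-\frac{\rho_{R,i}}{\rho_{F,i}}\right).\tag{4.2}
$$

In the last step we used (3.5) in the first factor and (3.9) in the second. Both factors are non-negative.

When we insert (4.2) into (2.6), the Hubble rate cancels and the couplings combine into $S_i$:

$$
\rho_{R,i}'+4\rho_{R,i}\le4\rho_{S,i}\left(1-\frac{\rho_{R,i}}{\rho_{F,i}}\right).\tag{4.3}
$$

Starting from zero, $\rho_{R,i}$ stays strictly below the fixed point $(\rho_{S,i}^{-1}+\rho_{F,i}^{-1})^{-1}$. If these fixed points sum to $bT_*^4$, the plasma can never reach $T_*$. This gives our main result,

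$$
\boxed{\;T_R\le T_*,\qquad bT_*^4=\sum_i\left(\frac1{\rho_{S,i}}+\frac1{\rho_{F,i}}\right)^{-1}.\;}\tag{4.4}
$$

The root is unique, because $\rho_{S,i}/T_*^4$ and $\rho_{F,i}/T_*^4$ both decrease with $T_*$. It increases with each $S_i$, so (2.4) bounds it from above. We have left out direct decays to Higgs bosons, which supply a fraction $\Gamma_h/H\lesssim3\times10^{-4}$ of the energy for $T_R\gtrsim10^{12}$ GeV.

If the inflaton couples only to $N_1$, as in Ref. [6], Eq. (4.4) reads

$$
\beta_1^3\left(\frac{m_\phi}{T_*}\right)^4=\frac{650}{S}\,\frac{68\,m_\phi^2}{M_1^2+c_TT_*^2}+\frac{1.66\times10^4}{1+\mathcal R}.\tag{4.5}
$$

For $M_1\ll T_*$ we have $\mathcal R<0.04$. Setting $\mathcal R$ to this value leaves a quadratic equation for $T_*^2$, which gives

$$
T_R\le0.069\,m_\phi=1.1\times10^{12}\ {\rm GeV}\left(\frac{m_\phi}{1.6\times10^{13}\ {\rm GeV}}\right).\tag{4.6}
$$

This is stronger than the limit that perfect Pauli blocking would give alone. A filled Fermi sphere holds an energy density $m_\phi^4/64\pi^2$, and (4.6) allows the plasma only half of it.

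For general $M_1$, drop the first term on the right of (4.5). At $T_*=0.1\,m_\phi$, Eq. (3.8) gives

$$
\beta_1^3(1+\mathcal R)\le\beta_1^3+4\beta_1^2(1-\beta_1^2)+0.08\,\beta_1^2<1.5,
$$

whereas a root at or above this temperature would need at least $1.66$. Hence

$$
T_R<0.1\,m_\phi\qquad\text{for all }Y_1\le1.\tag{4.7}
$$

For any number of sterile neutrinos, we can instead drop $1/\rho_{F,i}$ from (4.4). Summing with (2.4) gives

$$
T_*^4\le0.0147\,m_\phi^2\,\max_i\beta_i^3\left(M_i^2+c_TT_*^2\right).\tag{4.8}
$$

This yields $T_R\le0.086\,m_\phi$ if all the neutrinos are light. Since $\beta_i^3M_i^2\le0.047\,m_\phi^2$, it yields $T_R<0.18\,m_\phi$ for any spectrum.

When the Yukawa coupling is known and small, slow absorption lowers the ceiling further. This bottleneck is familiar from Refs. [7–9], and we now turn it into an inequality that includes scattering. Take the inflaton to couple only to $N_1$. At fixed energy density, a filled Fermi sphere has the largest number density, so

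$$
n_1\le(3\pi^2)^{-1/4}(4\rho/3)^{3/4}=0.532\,\rho^{3/4}.\tag{4.9}
$$

Choose a trial temperature $rM_1$. Let $H_r$ be the Hubble rate at $\rho=2b(rM_1)^4$, and set $u=H_r/H$. As long as $x\le u/2$, the temperature obeys $T^2\le r^2M_1^2u^{-1/2}$. Equations (2.6), (2.7) and (4.9) then give

$$
x'+(1-3w)x\le A\,u^{3/2}+C\,u,\qquad A=\frac{0.13K}{r^3},\quad C=\frac{0.13Kc_T}{r}+\frac{T_h^2}{r^2M_1^2}.\tag{4.10}
$$

Here $K=\tilde m_1/(1.07\times10^{-3}\,{\rm eV})$ is the usual washout parameter [2], with $\tilde m_1=Y_1^2(174\,{\rm GeV})^2/M_1$. The scale $T_h^2=\sqrt{3/(2b)}\,\Gamma_hM_P$ measures the direct decay channel, and stability limits it to $T_h\lesssim1.8\times10^{10}$ GeV.

Since $u'=\frac32(1+w)u$, for $0\le k\le2$ and $w\le1/3$ we have

$$
(u^k)'+(1-3w)u^k\ge2k\,u^k.
$$

Comparison with (4.10) gives $x<\frac13Au^{3/2}+\frac12Cu$. Now choose $r$ so that $\frac23A+C=1$. Then $x<u/2$ for $u\le1$, so the condition assumed above is never violated. The plasma holds less than half of the energy until $H$ falls below $H_r$, and therefore

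$$
T_R\le rM_1,\qquad r^3=0.13K\left(\frac23+c_Tr^2\right)+\frac{T_h^2}{M_1^2}\,r.\tag{4.11}
$$

The table compares the limits at the benchmark of Ref. [6], for which $K=28$. All entries are in GeV. The last two columns are roots of the algebraic equations above.

| $M_1$ | Ref. [6], Eq. (1.1) | Eq. (4.5) | Eq. (4.11) |
|---|---|---|---|
| $10^{10}$ | $3.5\times10^{13}$ | $1.1\times10^{12}$ | $3.1\times10^{10}$ |
| $10^{11}$ | $1.1\times10^{13}$ | $1.1\times10^{12}$ | $2.3\times10^{11}$ |
| $10^{12}$ | $3.4\times10^{12}$ | $1.3\times10^{12}$ | $2.3\times10^{12}$ |
| $4\times10^{12}$ | $1.4\times10^{12}$ | $1.3\times10^{12}$ | $9.2\times10^{12}$ |

Closer to the threshold $M_1=m_\phi/2$, Eq. (1.1) remains the strongest limit at this benchmark. The slow-decay estimate in Eq. (2.19) of Ref. [9] is similar in size to our best limit in the first three rows. In the last row it would give $3\times10^{12}$ GeV, which (4.5) excludes.

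These limits narrow the thermal regime, defined as in Ref. [6] by $T_R\ge M_1$. Setting $T_*=M_1$ in (4.5) shows that it requires

$$
m_\phi\ge12\,M_1\tag{4.12}
$$

for every $Y_1\le1$. For $M_1\gg T_h$, setting $r=1$ in (4.11) shows that it also requires $K\ge6.6$, so weak washout is never thermal in this scenario.

In the two-neutrino model with normal ordering and a real Casas–Ibarra angle, $\tilde m_1$ lies between $0.0086$ and $0.050$ eV. For $M_1\gg T_h$, the largest allowed $T_R/M_1$ then runs from $1.1$ to $3.4$. By comparison, Eq. (1.1) allows $T_R/M_1\simeq110$ at $M_1=10^{11}$ GeV.

## 5 Discussion

Higgs stability limits the temperature that reheating through a sterile neutrino can reach to a tenth of the inflaton mass. The limit needs no input from neutrino oscillations, and a slightly weaker version holds for any number of sterile neutrinos. We have taken the bound on the portal couplings from earlier work. The gain comes from showing how little energy the allowed couplings can deliver to the plasma.

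The main result depends weakly on its uncertain inputs. Doubling $c_T$ or $g_{\max}$, or halving the logarithm in (2.2), raises (4.6) by about 13%. Tuning the portal coupling to one part in a hundred relaxes (1.1) tenfold, but raises (4.5) by less than 15% at the benchmark with $M_1=10^{12}$ GeV. Equation (4.11) is more sensitive to the thermal rate: $c_T=1$ changes the benchmark value of $r$ from $2.3$ to $3.9$.

Our limits do not exclude leptogenesis. In the strong washout regime the asymmetry freezes out at $T<M_1$ [2], and non-thermal production remains available. They do exclude a radiation era beginning far above $M_1$ at the benchmark couplings.

The Pauli term in (4.4) relies on a narrow decay line, which clustering of the inflaton could broaden. Equations (4.8) and (4.11) do not use that term. We have also assumed that the inflaton coupling is diagonal in the neutrino mass basis, since off-diagonal entries allow cancellations in (2.2). A non-minimal Higgs coupling to gravity would change the input (2.3), and further inflaton decay channels would add sources to (2.6). These cases need a separate analysis.
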